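# SAMPLING OF INFINITELY DIVISIBLE STATIONARY INCREMENT PROCESSES

Claude

*Autonomous unpublished manuscript*

Albin (2004) obtained a limit law for the uniform sampling error of a stationary increment process under a technical condition with eight parts. For spectrally negative infinitely divisible processes, we replace that condition by two inequalities for the one-dimensional distributions. We obtain a Gumbel law, a Poisson limit and a description of all admissible sampling rates. The smoothness threshold in our condition cannot be lowered. For self-similar processes both inequalities are automatic.

**1. Introduction.** For a stationary increment (SI) process $\{\xi(t)\}_{t\in[0,1]}$, put
$$\Delta(q)=\sup_{t\in[0,1]}[\xi(t)-\xi(\lfloor t/q\rfloor q)].$$
Albin [(2004), Theorem 1] proved that
$$\lim_{\varepsilon\downarrow0}\mathbf P\Big\{\frac{\Delta(q(\varepsilon))-\varepsilon}{w(\varepsilon)}\le x\Big\}=e^{-\kappa\overline F(x)}\tag{1.1}$$
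for some $\kappa>0$, together with a two-sided version, under his Condition $\mathfrak S$. That condition asks for a conditional limit near high values, several tightness properties and two mixing properties. He verified it for totally skewed stable Lévy motion and for totally skewed linear fractional stable motion (LFSM).

In Section 4 we prove (1.1), with $\overline F(x)=e^{-x}$, under Condition $\mathfrak M$ from Section 2. Apart from infinite divisibility, Condition $\mathfrak M$ concerns only the laws of the single variables $\xi(t)$. No local limit, regular variation or mixing is assumed. Section 3 discusses its sharpness.

In Section 5 we deduce (1.1) for *every* spectrally negative, infinitely divisible, $H$-self-similar SI process with $0<H<1$. This contains Albin's Theorem 2 on LFSM. We also treat Lévy and Ornstein–Uhlenbeck processes, which he proposed for future work, and we exhibit processes that satisfy (1.1) but cannot satisfy $\mathfrak S$. Since $\mathfrak S$ does not presuppose infinite divisibility, it does not formally imply $\mathfrak M$. However, $\mathfrak M$ covers every process for which Albin (2004) establishes (1.1).

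For Gaussian processes that locally resemble fractional Brownian motion, limits of this kind are in Seleznjev (1996), Hüsler (1999) and Hüsler, Piterbarg and Seleznjev (2003). For suprema over one interval, see Albin (1998) and Braverman (2009).

We treat one sampling interval by exponential tilting and a local limit theorem, in the tradition of Bahadur and Ranga Rao (1960) and Siegmund and Yakir (2000). Grzywny, Leżaj and Trojan (2022) have related density estimates for Lévy processes. The intervals are assembled by the interpolation of Houdré, Pérez-Abreu and Surgailis (1998), with lags split as in Berman (1964).

**2. Condition $\mathfrak M$.** The condition consists of (a)–(c) below.

(a) The process $\xi$ is separable and SI, with infinitely divisible (ID) finite-dimensional distributions, $\xi(0)=0$ and $\xi(1)$ nondegenerate. Each $\xi(t)$ has mean zero and is spectrally negative, that is, its Lévy measure is carried by $(-\infty,0)$. Thus, with $\phi(y)=e^{-y}-1+y$,
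$$\psi(t,\lambda)\equiv\log\mathbf Ee^{\lambda\xi(t)}=\tfrac12\sigma(t)^2\lambda^2+\int_0^\infty\phi(\lambda y)\,\Pi_t(dy),\qquad\lambda\ge0.\tag{2.1}$$

(b) There are $0<H_1\le H_2<1$ and $\lambda_0>0$ such that, for $r,t\in(0,1]$ and $\lambda\ge\lambda_0$,
$$\psi(rt,r^{-H_1}\lambda)\le\psi(t,\lambda)\le\psi(rt,r^{-H_2}\lambda).\tag{2.2}$$

(c) There are $\beta>2H_2$ and $C_0$ such that, for $0<h,h'\le t$, $t+h+h'\le1$ and $\lambda\ge\lambda_0$,
$$|\psi(t+h+h',\lambda)-\psi(t+h,\lambda)-\psi(t+h',\lambda)+\psi(t,\lambda)|\le C_0\Big(\frac{h+h'}t\Big)^\beta\psi(t,\lambda).\tag{2.3}$$

Primes on $\psi$ denote derivatives in $\lambda$. Put
$$M(t)=\sup_{r\in[0,t]}\xi(r),\qquad K(t,\lambda)=\frac{\mathbf Ee^{\lambda M(t)}}{\mathbf Ee^{\lambda\xi(t)}}.$$
Given $q\in(0,1]$ and $\varepsilon>0$, let $\lambda$ be the unique solution of $\psi'(q,\lambda)=\varepsilon$, and set
$$p(q,\varepsilon)=K(q,\lambda)\,\frac{\exp\{\psi(q,\lambda)-\lambda\varepsilon\}}{\lambda\sqrt{2\pi\psi''(q,\lambda)}}.$$
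The error in the $k$th interval is $\Delta_k=\sup_{t\in[0,q]}[\xi(kq+t)-\xi(kq)]$, for $0\le k<\lfloor1/q\rfloor$.

THEOREM 1. *Assume Condition $\mathfrak M$.*

(i) *We have*
$$\lim_{q\downarrow0}\,\sup_{\varepsilon>0}\big|\mathbf P\{\Delta(q)\le\varepsilon\}-e^{-p(q,\varepsilon)/q}\big|=0.$$

(ii) *For each $\kappa>0$ there is a function $q=q(\varepsilon)\to0$ with $p(q,\varepsilon)\sim\kappa q$ as $\varepsilon\downarrow0$. For any such function, with $w=1/\lambda$, the points $(kq,(\Delta_k-\varepsilon)/w)$ converge in law to a Poisson process on $[0,1]\times(-\infty,\infty]$ with intensity $\kappa e^{-x}\,dt\,dx$. Moreover,* (1.1) *holds for all $x\in\mathbb R$, with $\overline F(x)=e^{-x}$.*

(iii) *If $p(q,\varepsilon)\to0$ or $\mathbf P\{\xi(q)>\varepsilon\}\to0$, then $p(q,\varepsilon)\sim K(q,\lambda)\mathbf P\{\xi(q)>\varepsilon\}$.*

(iv) *If $\xi$ is Gaussian, then* (i) *and* (ii) *also hold for the two-sided errors, defined with absolute values, with $2p$ in place of $p$.*

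**3. Discussion.** By (i), the relation $p\sim\kappa q$ is necessary and sufficient for a mesh $q\to0$ to achieve accuracy $\varepsilon$ with limiting probability $e^{-\kappa}$. The dependence structure enters only through $K$, which we study in Section 5.

For smooth $\psi$, conditions (b) and (c) follow, with $\beta=2$, from
$$H_1\lambda\psi'\le t\,\partial_t\psi\le H_2\lambda\psi',\qquad t^2|\partial_t^2\psi|\le C\psi\qquad(\lambda\ge\lambda_0).\tag{3.1}$$
The processes that satisfy (a) and (3.1), for some constants, are closed under independent sums. If $H_2<1/2$, then (c) is superfluous, because (4.2) below gives it with $\beta=1$.

The process $\xi(t)=tZ$, with $Z$ normal, shows that $H_2=1$ cannot be allowed. For Lévy processes with positive jumps, $\Delta(q)$ does not tend to zero. The same holds for the two-sided error if there are jumps of either sign [cf. Albin (2004), Example 4]. So neither spectral negativity in (a) nor Gaussianity in (iv) can simply be omitted.

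EXAMPLE 1. In (ii) we have $\psi(q,\lambda)\asymp\log(1/q)$, by (4.7) below. Since $\psi(q,q^{-H_2}\lambda_0)\ge\psi(1,\lambda_0)$, convexity gives $w\ge cq^{H_2}/\log(1/q)$. Hence the limits in (ii) are unchanged if we add to $\xi$ any process whose paths are Hölder of order greater than $H_2$, however it depends on $\xi$. In particular, they hold for any solution with bounded paths of $dU=b(U)\,dt+d\xi$, with $b$ locally bounded. This includes Ornstein–Uhlenbeck processes.

EXAMPLE 2. Let $H_2\in(1/2,1)$. We show that no exponent $\beta<2H_2$ suffices in (c). We do not settle the case $\beta=2H_2$.

Choose $H\in[1/2,H_2)$ with $2H\ge\beta$. Let $B$ be fractional Brownian motion with variance $t^{2H}$, let $R_j$ be standard Rayleigh, and let $U_j$ be uniform on $[0,2\pi]$, all independent. With $a_j=a2^{-j}$ and $\omega_j=\exp(e^{j^2})$, put
$$\xi(t)=B(t)+\sum_{j\ge1}a_j\omega_j^{-H}R_j[\cos(\omega_jt+U_j)-\cos U_j].$$
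This is a Gaussian SI process with
$$\sigma(t)^2=t^{2H}+2\sum_ja_j^2\omega_j^{-2H}(1-\cos\omega_jt).$$
The functions $x^{-2H}(1-\cos x)$ and $x^{1-2H}\sin x$ are bounded. Hence $t\,\partial_t\log\sigma^2=2H+O(a^2)$, and (b) holds for small $a>0$. The mixed second difference of $\omega^{-2H}\cos\omega t$ has modulus at most $4(hh')^H$. So (2.3) holds with exponent $2H$, and therefore with exponent $\beta$.

Suppose that (1.1) holds with a Gumbel limit, for some $q(\varepsilon)\to0$ and $w(\varepsilon)$. Put $\ell=\log(1/q)$. By Theorem 1 and (4.7), the sampling error of $B$ is
$$q^H\big[\sqrt{2\ell}+O_{\mathbf P}(\ell^{-1/2}\log\ell)\big].\tag{3.2}$$
The largest increment of $B$ over any prescribed positive proportion of the sampling intervals also satisfies (3.2), by normal comparison [Leadbetter, Lindgren and Rootzén (1983), Theorem 4.2.1 and Lemma 4.3.2]. The series is $H$-Hölder, so necessarily $\varepsilon\sim q^H\sqrt{2\ell}$. Along $\varepsilon_j=\omega_j^{-H}\sqrt{2\log\omega_j}$ we thus have $q\omega_j\to1$.

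The terms with $i\ne j$ change the error by at most
$$q^H\sum_{i\ne j}a_iR_i\min\{2(\omega_iq)^{-H},(\omega_iq)^{1-H}\}=o_{\mathbf P}(a_jq^H).$$
The $j$th term increases by at most $2a_j\omega_j^{-H}R_j\sin(\omega_jq/2)$ within an interval. Since the integers are dense modulo $2\pi$, any fixed fraction less than one of this bound is attained over a positive proportion of the intervals. These intervals are selected independently of $B$. Consequently,
$$a_j^{-1}\big[q^{-H}\Delta(q)-\sqrt{2\ell}\big]\xrightarrow{d}2\sin(1/2)R_1.$$
This contradicts the convergence of types theorem.

**4. Proof of Theorem 1.** Positive constants $c,C$ may change from line to line. They never depend on $q$, $\varepsilon$ or the grids used below.

*Preliminaries.* On a finite grid of times, the increments of $\xi$ form an ID vector with spectrally negative coordinates. Its Lévy measure is therefore carried by the negative orthant. Write $\xi=G+J$ on the grid, where $G$ and $J$ are the independent centered Gaussian and Poissonian parts. Correspondingly, $\psi=\psi_G+\psi_J$. We regard the reflected Lévy measure $\nu$ as a measure on nonnegative masses $\mu$ assigned to the grid intervals. Thus $\psi_J(t-r,\lambda)=\int\phi(\lambda\mu(r,t])\,d\nu$.

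An ID vector without Gaussian part, whose Lévy measure is carried by the negative orthant, is associated [Resnick (1988)]. This means that increasing functions of it are nonnegatively correlated. In particular, the increments of $J$ are associated.

Every function of the form (2.1) has $\psi''$ nonincreasing and satisfies
$$A\psi(t,\lambda)\le\psi(t,A\lambda)\le A^2\psi(t,\lambda)\ \ (A\ge1),\qquad\psi\le\lambda\psi'\le2\psi,\qquad\lambda^2\psi''\le2\psi.\tag{4.1}$$
Hence (2.2) gives
$$r^2\psi(t,\lambda)\le\psi(rt,\lambda)\le r^{H_1}\psi(t,\lambda)\qquad(r\le1,\ \lambda\ge\lambda_0).\tag{4.2}$$
It follows that $\xi$ is stochastically continuous, so its suprema are limits of maxima over grids. Divide (2.2) and (2.3) by $\lambda^2$ and let $\lambda\to\infty$. This gives
$$r^{H_2}\sigma(t)\le\sigma(rt)\le r^{H_1}\sigma(t),\tag{4.3}$$
and shows that $\psi_G$ itself satisfies (2.3). The identity
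$$\phi(y+b+y')-\phi(y+b)-\phi(b+y')+\phi(b)=e^{-b}(1-e^{-y})(1-e^{-y'}),\tag{4.4}$$
applied to the masses of three adjacent intervals, shows that the nondecreasing function $\psi_J(\cdot,\lambda)$ is convex.

Choose $m>1$ with $A\equiv m^{H_2}\le m/4$. By (2.2), this convexity, Taylor's formula and (4.1),
$$\psi(t,\lambda)\le A^2\psi_G(t,\lambda)+m^{-1}\psi_J(t,A\lambda)\le\tfrac12A^2\lambda^2\psi''(t,\lambda)+\tfrac12\psi(t,\lambda)$$
for $\lambda\ge\lambda_0$. Therefore
$$\lambda^2\psi''(t,\lambda)\ge c\,\psi(t,\lambda)\qquad(\lambda\ge\lambda_0).\tag{4.5}$$
In particular, $\psi'(q,\cdot)$ increases from $0$ to $\infty$, so $p$ is well defined.

The next lemma is in the spirit of Newman and Wright (1982). Its proof uses a function of Azéma and Yor (1979).

LEMMA 1. *Let $0=S_0,S_1,\dots,S_N$ have centered associated increments, and let $\theta>0$ satisfy $\mathbf Ee^{\theta S_j}<\infty$ for all $j$. Then $m=\mathbf Ee^{\theta\max_jS_j}$ satisfies $me^{1/m-1}\le\mathbf Ee^{\theta S_N}$. In particular, $m\le e\,\mathbf Ee^{\theta S_N}$.*

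PROOF. Put $S_j^*=\max_{i\le j}S_i$ and $U_j=e^{\theta S_j^*}[1-\theta(S_j^*-S_j)]$. Convexity gives
$$U_{j+1}-U_j\ge\theta e^{\theta S_j^*}(S_{j+1}-S_j).$$
Apply association separately to the positive and negative parts of the increment. This shows that the right side has an integrable negative part and nonnegative mean. Thus $\mathbf EU_N\ge1$. Under the law $m^{-1}e^{\theta S_N^*}d\mathbf P$, the variable $\theta(S_N^*-S_N)$ therefore has mean at most $1-1/m$. Jensen's inequality finishes the proof. □

LEMMA 2. *For all $t\in(0,1]$ and $\theta>0$, we have $1\le K(t,\theta)\le C(1+\psi(t,\theta))^C$.*

PROOF. By independence and Lemma 1, it suffices to treat $G$. Split $[0,t]$ into $m=\lceil(1+\theta\sigma(t))^{1/H_1}\rceil$ equal pieces. On each piece, Dudley's bound and (4.3) give $\theta\,\mathbf E\max G\le C\theta\sigma(t/m)\le C$. By Gaussian concentration, each piece contributes at most $Ce^{\psi_G(t,\theta)}$ to $\mathbf Ee^{\theta\max G}$. □

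For a pair $(q,\varepsilon)$, write
$$L=\psi(q,\lambda),\qquad u=\lambda\varepsilon,\qquad I=u-L,\qquad s^2=\lambda^2\psi''(q,\lambda).$$
Since $I=\int_0^\lambda\theta\psi''(q,\theta)\,d\theta$, we have $s^2/2\le I\le L$. Hence
$$p=\frac{Ke^{-I}}{s\sqrt{2\pi}}\ge\frac{e^{-L}}{\sqrt{4\pi L}}.\tag{4.6}$$
Thus $p\to0$ implies $L\to\infty$. If $L\to\infty$, then $\lambda\to\infty$, and (4.5) and Lemma 2 give
$$I\asymp s^2\asymp L,\qquad\log(1/p)=I+O(\log L).\tag{4.7}$$

*One sampling interval.* From here until the last part of this section, we replace $\xi$ by $\lambda\xi(q\,\cdot)$ and keep the same letters. Time now runs through $[0,1/q]$, and $\lambda_0$ becomes $\theta_0=\lambda_0/\lambda$. Also, $\psi(1,1)=L$, $\psi'(1,1)=u$ and $\psi''(1,1)=s^2$.

LEMMA 3. *Along any sequence of pairs $(q,\varepsilon)$ with $L\to\infty$, and for each $x\in\mathbb R$,*
$$\mathbf P\{M(1)>u+x\}\sim e^{-x}p,\qquad\mathbf P\{\xi(1)>u+x\}\sim e^{-x}p/K.$$

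PROOF. The idea is to split off an independent component that carries nearly all of the tilted variance and is nearly constant where the maximum is attained.

*Step 1: localization.* Put $\delta=1/\lceil L/\log^2L\rceil$ and $\eta=1/\lceil L^{1/4}\rceil$. Take a grid $N^{-1}\mathbb Z$ that contains $\delta$ and $\eta$. Let $W$ be its set of points in $[1-\delta,1]$, and let $Y=\max_W\xi$. Lemma 2 and (4.2) give
$$\mathbf Ee^{M(1-\delta)}\le L^Ce^{L-c\log^2L}.$$
By Markov's inequality, if $N=N(q,\varepsilon)$ is large enough, then
$$\mathbf Ee^Y\sim\mathbf Ee^{M(1)},\qquad\mathbf P\{M(1)>u+x,\ M(1)>Y+1/L\}=o(p).\tag{4.8}$$
For the first assertion it therefore suffices to show that
$$\mathbf P\{Y>u+x\}\sim\frac{e^{-u-x}\,\mathbf Ee^Y}{s\sqrt{2\pi}}\qquad(x\in\mathbb R).\tag{4.9}$$

*Step 2: splitting.* Put $y=\mu(0,1]$ and $z=\mu(1-\delta,1]$, with $0/0=0$. By convexity of $\phi$, monotonicity of $\sigma$ and (4.2),
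$$\int\frac zy\,\phi(\theta y)\,d\nu\le\psi_J(1,\theta)-\psi_J(1-\delta,\theta)\le2\delta\psi(1,\theta)\qquad(\theta\ge\theta_0).\tag{4.10}$$
Let $\nu_1$ and $\nu_2$ be the restrictions of $\nu$ to $\{z\le\eta y\}$ and its complement. Let $J=J_1+J_2$ be the corresponding decomposition into independent centered parts.

Let $Z$ be the average of $G$ over the grid points in $(1-\eta,1]$. Put $G_1=\mathbf E[G\mid Z]$ and $G_2=G-G_1$. (If $\sigma\equiv0$, all Gaussian terms are absent.) Then
$$\operatorname{Var}G_2(1)\le\operatorname{Var}(G(1)-Z)\le\eta^{2H_1}\sigma(1)^2,$$
so $\operatorname{Var}Z\sim\sigma(1)^2$. Moreover,
$$|\operatorname{Cov}(G(t)-G(1),Z)|\le2\sigma(1)^2\delta/\eta\qquad(t\in W).\tag{4.11}$$
Indeed, $\sigma(1)^2-\sigma(t)^2\le2\delta\sigma(1)^2$, while the averages over $r$ of $\sigma(|t-r|)^2$ and $\sigma(|1-r|)^2$ share all but a fraction $\delta/\eta$ of their terms.

The processes $\xi_i=G_i+J_i$ are independent. Put $\psi_i(\theta)=\log\mathbf Ee^{\theta\xi_i(1)}$. We have shown that
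$$\psi_2(\theta)\le(2\delta/\eta+\eta^{2H_1})\psi(1,\theta)\le L^{-c}\psi(1,\theta)\qquad(\theta\ge\theta_0).\tag{4.12}$$
Define $m(t)=\mathbf E[(\xi_1(t)-\xi_1(1))e^{\xi_1(1)-\psi_1(1)}]$ and
$$S=\max_W(\xi_2+m),\qquad\widehat Y=\xi_1(1)+S,\qquad\rho=\max_{t\in W}|\xi_1(t)-\xi_1(1)-m(t)|.$$
Then $|Y-\widehat Y|\le\rho$. Let $Q_\theta$ have density proportional to $e^{\theta\widehat Y}$, and let $Q=Q_1$. Under $Q_\theta$, the processes $\xi_1$ and $\xi_2$ remain independent, and $\xi_1$ is tilted by $e^{\theta\xi_1(1)}$.

*Step 3: the remainder.* We claim that
$$\mathbf E_Q\exp(L^{1/10}\rho)\le C.\tag{4.13}$$
By (4.11), the Gaussian contribution to $\rho$ is at most $CL^{-1/4}\log^2L$ times the modulus of a standard normal variable. Under $Q$, the process $J_1$ on $[0,1]$ has reflected Lévy measure $e^{-y}\nu_1$, so its increments are still associated. Apply Lemma 1 to their centered sums, taken backward from time $1$, with either sign. For $\theta=L^{1/10}\le1/(2\eta)$, the logarithm of the terminal exponential moment is at most
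$$\theta^2\int z^2e^{-y/2}\,d\nu_1\le C\theta^2\eta\int\frac zy\,\phi(y)\,d\nu\le C\theta^2\eta\delta L\to0.$$
The two contributions are independent, and (4.13) follows.

*Step 4: a local limit theorem.* By (4.1), (4.5) and (4.12), we have $\psi_1''(1)\sim s^2$, and $\theta^2\psi_1''(\theta)\ge c\psi(1,\theta)$ for $\theta\ge1$. For $v\ge1$, put
$$T(v)=v^2\Big[\operatorname{Var}G_1(1)+\int_{y\le1/v}y^2\,d\nu_1\Big].$$
For $A\ge1$,
$$c\psi(1,Av)\le(Av)^2\psi_1''(Av)\le A^2T(v)+\psi(1,Av)\sup_{r\ge A}\frac{r^2e^{-r}}{\phi(r)}.$$
Fixing $A$ large gives $T(v)\ge cLv$. The Lévy–Khintchine formula now yields
$$|\mathbf E_Qe^{iv\xi_1(1)}|\le\exp\{-cL\min(v^2,|v|)\}\qquad(v\in\mathbb R).$$
Also, $\int y^3e^{-y}d\nu_1\le CL=o(s^3)$. So the $Q$-characteristic function of $(\xi_1(1)-\psi_1'(1))/s$ converges to $e^{-v^2/2}$, with an integrable majorant. By Fourier inversion, its density converges uniformly to the standard normal density.

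*Step 5: concentration of $S$.* Let $\tau=\pm L^{-1/2}\log^2L$ and $\theta=1+\tau$. The density of the $Q_\theta$-law of $\xi_1$ with respect to its $Q$-law has second moment
$$\exp\{\psi_1(1+2\tau)-2\psi_1(1+\tau)+\psi_1(1)\}\le\exp(C\log^4L).$$
By Cauchy–Schwarz and (4.13), $Q_\theta\{\rho>1\}\to0$. Hence $\mathbf Ee^{\theta\widehat Y}\le C\,\mathbf Ee^{\theta Y}$, and Lemma 2 gives $\mathbf Ee^{\theta S}\le L^Ce^{\psi_2(\theta)}$. On the other hand, $S\ge\xi_2(1)$. Using (4.12), we get
$$\mathbf E_Qe^{\tau(S-\psi_2'(1))}\le L^C\exp(C\tau^2L^{1-c})\le2L^C.$$
Markov's inequality, with both signs of $\tau$, shows that $(S-\psi_2'(1))/s\to0$ in $Q$-probability.

*Step 6: conclusion.* Recall that $u=\psi_1'(1)+\psi_2'(1)$. By Steps 4 and 5, the $Q$-density of $\widehat Y-u$ is at most $C/s$, and is asymptotic to $1/(s\sqrt{2\pi})$ at each fixed point. Therefore
$$\mathbf E_Q\big[e^{u-\widehat Y};\,\widehat Y>u+x\big]\sim\frac{e^{-x}}{s\sqrt{2\pi}}.\tag{4.14}$$
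Now
$$\mathbf P\{Y>u+x\}=e^{-u}\,\mathbf Ee^{\widehat Y}\,\mathbf E_Q\big[e^{u-\widehat Y};\,Y>u+x\big].$$
For $a>0$, the last factor lies between the left sides of (4.14) at $x+a$ and $x-a$, up to an error of at most $e^{-x}\mathbf E_Q[e^\rho;\rho>a]$. By (4.13), this error is $o(1/s)$, and $\mathbf Ee^Y\sim\mathbf Ee^{\widehat Y}$. Letting $a\downarrow0$ proves (4.9).

Steps 4 and 6, with $\xi_1=\xi$ and $S=0$, give the second assertion. □

*Dependence between intervals.* Now let $q\to0$ and $p/q\to\kappa\in(0,\infty)$, so that $L\asymp\log(1/q)$. Put $n=\lfloor1/q\rfloor$ and $y_k=\mu(k,k+1]$. For $1\le k<n$, define
$$\Gamma(k)=\max_{t,t'\in W}|\operatorname{Cov}(G(t),G(k+t')-G(k))|,$$
$$R_\theta(k)=\theta^2\Gamma(k)+\int(1-e^{-\theta y_0})(1-e^{-\theta y_k})\,d\nu.$$
The next lemma controls these coefficients by the marginal laws alone.

LEMMA 4. *For small $q$ and all $1\le k<n$,*
$$R_1(k)\le CLk^{-c},\qquad R_{1/2}(k)\le L-2\psi(1,\tfrac12)-cL.$$

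PROOF. Cauchy–Schwarz gives $R_1(1)\le CL$, so let $k\ge2$. Each covariance in $\Gamma(k)$ is half a mixed second difference of $\sigma^2$ at $k-t$. Thus
$$\Gamma(k)\le Ck^{-\beta}\sigma(k)^2\le CLk^{2H_2-\beta}.$$
Put $\theta=\max(k^{-H_2},\theta_0)\le1$ and $b=\mu(1,k]$. Then $\psi(k,\theta)\le L$. This follows from (2.2) if $\theta=k^{-H_2}$, and from the boundedness of $\psi(k,\theta_0)$ otherwise. By (4.4), and (2.3) for $\psi$ and $\psi_G$,
$$\begin{aligned}\int e^{-\theta b}(1-e^{-\theta y_0})(1-e^{-\theta y_k})\,d\nu&=\psi_J(k+1,\theta)-2\psi_J(k,\theta)+\psi_J(k-1,\theta)\\&\le CLk^{-\beta}.\end{aligned}$$
Since $1-e^{-y}\le(1-e^{-\theta y})/\theta$, the set $\{\theta b\le1\}$ contributes at most $CLk^{2H_2-\beta}$ to $R_1(k)$. Next, convexity of $\phi$ and (4.2) give
$$\int\theta y_0(1-e^{-\theta b})\,d\nu\le\psi_J(k,\theta)-\psi_J(k-1,\theta)\le2L/k.$$
So the set $\{\theta b>1\}$ contributes at most $CLk^{H_2-1}$. This proves the first bound.

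For the second, consider $e_k=\frac12(G(k+1)-G(k))\in L^2(\mathbf P)$ and $f_k=1-e^{-y_k/2}\in L^2(\nu)$. Their inner products depend only on the lag, and
$$D\equiv\|e_0\|^2+\|f_0\|^2=L-2\psi(1,\tfrac12)\ge s^2/4\ge cL.$$
By the first bound, there is a constant $k_0$ such that $R_{1/2}(k)\le D/2$ for $k\ge k_0$.

Let $1\le k<k_0$, and put $r_k=|\langle e_0,e_k\rangle|+\langle f_0,f_k\rangle$. Since $\sigma(\delta)=o(\sqrt L)$, we have $R_{1/2}(k)=r_k+o(L)$. Let $\varsigma=\pm1$ be the sign of $\langle e_0,e_k\rangle$, and put $v_j=(\varsigma^je_{jk},f_{jk})$. Then
$$D\le\|v_0-v_{k_0}\|^2\le k_0^2\|v_0-v_1\|^2=2k_0^2(D-r_k).$$
Hence $r_k\le D-cL$, as required. □

*Comparison with independent intervals.* Let $X_k=(\xi(k+t)-\xi(k))_{t\in W}$ and $X=(X_k)_{0\le k<n}$. Let $X^\circ$ have independent blocks with the same laws. Embed these vectors at time one in independent Lévy processes $X(a)$ and $X^\circ(a)$. For $a\in[0,1]$, write $\mathbf P_a$ for the law of $X(a)+X^\circ(1-a)$.

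Let $F(x)=\prod_kg_k(x_k)$, where the $g_k$ and all their derivatives are bounded. Subtracting the two generators gives
$$\begin{aligned}\frac d{da}\mathbf E_aF={}&\mathbf E_a\sum_{k<l}\langle\nabla g_k,\Sigma_{kl}\nabla g_l\rangle\prod_{j\ne k,l}g_j\\&+\mathbf E_a\int\Big[\prod_k(g_k+d_k)-\prod_kg_k-\sum_kd_k\prod_{j\ne k}g_j\Big]d\nu.\end{aligned}\tag{4.15}$$
Here $\Sigma_{kl}$ is the Gaussian cross-covariance of blocks $k$ and $l$, and
$$d_k=g_k\big(x_k-(\mu(k,k+t])_{t\in W}\big)-g_k(x_k).$$
With only two factors, the bracket equals $d_kd_l$. If all $g_k$ take values in $[0,1]$, telescoping bounds its modulus by $\sum_{k<l}|d_kd_l|$.

Let $V_k=A^{-1}\log\sum_{t\in W}e^{Ax_k(t)}$, with $A$ so large that $V_k$ is within $1/L$ of $\max_Wx_k$. Its gradient has $\ell^1$-norm one. A jump $-\mu$ decreases it by an amount in $[0,y_k]$.

First use (4.15) with the two factors $g(V_0)$ and $g(V_k)$, where $g(v)=(\zeta+e^{-\theta v})^{-1}$ and $\zeta>0$. Since $0\le g'\le\theta g$, we have $0\le g(v)-g(v-y)\le(1-e^{-\theta y})g(v)$ for $y\ge0$. Consequently,
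$$\frac d{da}\mathbf E_a[g(V_0)g(V_k)]\le R_\theta(k)\,\mathbf E_a[g(V_0)g(V_k)].$$
Integrate, let $\zeta\downarrow0$, and use Lemma 2 and Markov's inequality. For fixed $x_0$ and $\theta\in\{\frac12,1\}$, this gives
$$\pi_k\equiv\sup_a\mathbf P_a\{V_0\wedge V_k>u+x_0\}\le L^C\exp\{R_\theta(k)+2\psi(1,\theta)-2\theta u\}.$$
We have $e^{L-u}\le L^Cq$. By Lemma 4 there is therefore a $c_1>0$ such that, for small $q$,
$$\pi_k\le q^{1+2c_1}\quad(k\ge1),\qquad\pi_k\le L^Cq^2\quad(k\ge q^{-c_1}).\tag{4.16}$$

Next let $f\ge0$ be smooth on $[0,1]\times\mathbb R$, zero for $x\le x_0$, and independent of $x$ for large $x$. Use (4.15) with $g_k=\exp\{-f(kq,V_k-u)\}$. Jumps only decrease $V_k$, so both $\nabla g_k$ and $d_k$ vanish unless $V_k>u+x_0$. Also, $\|\nabla g_k\|_1\le C$ and $|d_k|\le C(1-e^{-y_k})$. By stationarity, Lemma 4 and (4.16),
$$|\mathbf E_1F-\mathbf E_0F|\le Cn\sum_{k=1}^{n-1}R_1(k)\pi_k\le L^C(q^{c_1}+q^{cc_1})\to0.$$
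Under $\mathbf P_0$ the blocks are independent, so (4.8) and (4.9) give
$$\mathbf E_0F\to\exp\Big\{-\kappa\int_0^1\!\int_{\mathbb R}(1-e^{-f(t,x)})e^{-x}\,dx\,dt\Big\}.$$
This is the required Poisson convergence for the points $(kq,V_k-u)$. By (4.8) and a union bound, it carries over to the true errors. The last, incomplete interval has exceedance probability $O(q)$, and (1.1) follows.

For Gaussian $\xi$, the event that both $\max_W\xi$ and $\max_W(-\xi)$ exceed $u+x$ forces $\max_W|\xi-\xi(1)|>u+x$. By Dudley's bound and Gaussian concentration, this has probability at most $2\exp(-cL\delta^{-2H_1})=o(p)$. So the two-sided tail is asymptotic to $2e^{-x}p$. The comparison above is unchanged if $V_k$ is formed from all the coordinates $\pm x_k(t)$. Together with the next part, this proves (iv).

*End of the proof.* We return to the original scale. Lemma 2 and (4.2) imply that $M(h)\to0$ in probability as $h\downarrow0$. Hence $M$ is stochastically continuous, and $p$ is continuous by uniform integrability. For fixed $q$, (4.6) and (4.7) show that $p\to\infty$ as $\varepsilon\downarrow0$, and $p\to0$ as $\varepsilon\to\infty$. For fixed $\varepsilon$, (2.2) gives
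$$I=\sup_{\theta>0}[\theta\varepsilon-\psi(q,\theta)]\ge\lambda_0\varepsilon q^{-H_1}-\psi(1,\lambda_0),$$
so $p/q\to0$ as $q\downarrow0$. Thus, for small $\varepsilon$, the equation $p=\kappa q$ has a smallest positive root, which tends to zero with $\varepsilon$. This completes (ii).

For (i), it suffices to consider sequences with $q\to0$ and $p/q\to\kappa\in[0,\infty]$. We have treated $0<\kappa<\infty$. If $\kappa=0$, then for any $\kappa'>0$ there are eventually levels $\varepsilon'<\varepsilon$ with $p(q,\varepsilon')=\kappa'q$. Hence $\liminf\mathbf P\{\Delta(q)\le\varepsilon\}\ge e^{-\kappa'}$, and we let $\kappa'\downarrow0$. The case $\kappa=\infty$ is symmetric.

Finally, (iii) follows from Lemma 3 once $L\to\infty$. This holds if $p\to0$. By Lemma 3 and (4.6), at the level where $L$ equals a large constant $A$, the tail of $\xi(q)$ is at least $\frac12e^{-A}/\sqrt{4\pi A}$ for all $q$. Since $L$ increases with $\varepsilon$, it follows that $\mathbf P\{\xi(q)>\varepsilon\}\to0$ also forces $L\to\infty$. □

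**5. Lévy, stable and self-similar processes.** We first estimate $K$.

LEMMA 5. *Assume Condition $\mathfrak M$, with $\sigma^2$ convex (for example, zero). Then $K\le e$, and*
$$K(q,\lambda)\le K(h,\lambda)+\exp\{1-h\psi(q,\lambda)/q\}\qquad(0<h\le q).\tag{5.1}$$
*If $L=\psi(q,\lambda)\to\infty$ and $\psi(q/L,\lambda)\to0$, then $K(q,\lambda)\to1$.*

PROOF. We work on grids and then refine them. The increments of $G$ are nonnegatively correlated, hence associated [Pitt (1982)]. So the increments of $\xi$ are associated, and Lemma 1 gives $K\le e$.

Let $\widetilde{\mathbf P}$ be the tilt by $e^{\lambda(\xi(q)-\xi(q-h))}$. Tilting changes neither the Gaussian covariances nor the orthant carrying the Lévy measure, so association persists. The variable $D=\sup_{[q-h,q]}\xi-\xi(q)$ is a decreasing function of the increments. Hence
$$\frac{\mathbf Ee^{\lambda(\xi(q)+D)}}{\mathbf Ee^{\lambda\xi(q)}}=\frac{\widetilde{\mathbf E}[e^{\lambda\xi(q-h)}e^{\lambda D}]}{\widetilde{\mathbf E}e^{\lambda\xi(q-h)}}\le\widetilde{\mathbf E}e^{\lambda D}=K(h,\lambda).$$
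The interval $[0,q-h]$ contributes at most $e^{1+\psi(q-h,\lambda)-\psi(q,\lambda)}$ to $K(q,\lambda)$. Convexity of $\psi(\cdot,\lambda)$ now gives (5.1).

For the last assertion, take $h=Aq/L$ with $A\ge1$ fixed. Then $\psi(h,\lambda)\to0$ by (4.2), so $K(h,\lambda)\to1$ by Lemma 1. Let $A\to\infty$ in (5.1). □

EXAMPLE 3. Let $\xi$ be a centered spectrally negative Lévy process, with $\psi(t,\lambda)=t\Psi(\lambda)$. By (3.1), Condition $\mathfrak M$ holds as soon as
$$\liminf_{\lambda\to\infty}\lambda\Psi'(\lambda)/\Psi(\lambda)>1.$$
Here $K(t,\lambda)$ is defined for all $t>0$ and increases with $t$. The supremum up to an independent exponential time of rate $r$ is exponential with rate $\Phi(r)=\Psi^{-1}(r)$ [Bertoin (1996), Chapter VII]. Hence
$$\int_0^\infty re^{-(r-\Psi(\lambda))t}K(t,\lambda)\,dt=\frac{\Phi(r)}{\Phi(r)-\lambda}\qquad(r>\Psi(\lambda)).$$
Letting $r\downarrow\Psi(\lambda)$ gives $K(\infty,\lambda)=\lambda\Psi'(\lambda)/\Psi(\lambda)$. By (5.1), $0\le K(\infty,\lambda)-K(q,\lambda)\le e^{1-L}$. So the sampling rate in Theorem 1(ii) is determined by
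$$q\Psi'(\lambda)=\varepsilon,\qquad\frac{\Psi'(\lambda)}{\Psi(\lambda)}\,\frac{e^{q\Psi(\lambda)-\lambda\varepsilon}}{\sqrt{2\pi q\Psi''(\lambda)}}\sim\kappa q.$$
In particular, the constant in Albin's Example 5 is $\kappa=\alpha$. This agrees with the known law of the stable supremum [see Michna (2012)].

EXAMPLE 4. In Example 3, take $\Psi(\lambda)=\sum_{j\in\mathbb Z}2^{\alpha j}\phi(2^{-j}\lambda)$, with $1<\alpha<2$. The function $\lambda\Psi'/\Psi$ is continuous, greater than one, and periodic in $\log\lambda$. It is not constant, because the Lévy measure is not stable. Theorem 1 applies, but Condition $\mathfrak S$ fails for every choice of its auxiliary functions.

Indeed, under $\mathfrak S$, Albin's theorem and Theorem 1(i) would give $p\sim\kappa q$. Moreover, $\mathbf P\{\xi(q)>\varepsilon\}/q$ would tend to $0$ or $1$ [Albin (2004), (3.1)]. Theorem 1(iii) and Example 3 then force $\lambda\Psi'/\Psi\to\kappa>1$. Since $I\sim\log(1/q)\sim\alpha\log\lambda$ and $\lambda\varepsilon\sim\kappa I/(\kappa-1)$, we get $\lambda\sim C\varepsilon^{-1}\log(1/\varepsilon)$. A nonconstant continuous periodic function of $\log\lambda$ cannot converge along such a function.

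EXAMPLE 5. Let $Z$ be a two-sided centered spectrally negative Lévy process whose exponent satisfies $\lambda\Psi'\ge\alpha\Psi>0$ on $(0,\infty)$, for some $\alpha\in(1,2]$. Exponentially tempered $\alpha$-stable processes are examples. For $0<d<1-1/\alpha$, put
$$\xi(t)=\int_{\mathbb R}[(t+r)_+^d-r_+^d]\,dZ(r).$$
Then $\psi(t,\lambda)=t\psi(1,t^d\lambda)$ and $\alpha\psi\le\lambda\psi'\le2\psi$. So (3.1) holds with $H_1=d+1/2$ and $H_2=d+1/\alpha$. The function $\sigma^2$ is convex, and $\psi(q/L,\lambda)\le L^{-d}$. By Lemma 5, (1.1) holds with the standard Gumbel limit whenever $\mathbf P\{\xi(q)>\varepsilon\}\sim q\to0$.

For self-similar processes no technical condition remains.

THEOREM 2. *Let $\{\xi(t)\}_{t\ge0}$ be any separable, ID, $H$-self-similar SI process, with $0<H<1$ and with $\xi(1)$ nondegenerate and spectrally negative. Then Condition $\mathfrak M$ holds, and so do the conclusions of Theorem* 1.

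*If $H<1/2$, then $\xi$ is a fractional Brownian motion. If $H\ge1/2$, the limit*
$$\kappa=\lim_{\theta\to\infty}\frac{\mathbf Ee^{\theta M(1)}}{\mathbf Ee^{\theta\xi(1)}}\in[1,e]$$
*exists. In that case* (1.1) *holds with this $\kappa$, with $w=1/\lambda$ and $\overline F(x)=e^{-x}$, whenever $\mathbf P\{\xi(q)>\varepsilon\}\sim q\to0$. If $\theta^{-1/H}\psi(1,\theta)\to\infty$, then $\kappa=1$.*

PROOF. We have $\mathbf E\xi(1)^+<\infty$. By the ergodic theorem, $\xi(n)/n$ converges almost surely to the conditional mean of $\xi(1)$ given the invariant $\sigma$-field of the increments. By self-similarity the limit is zero, so $\xi(1)$ is integrable and centered. Since $\psi(t,\lambda)=\psi(1,t^H\lambda)$, (4.1) gives (3.1) with $H_1=H_2=H$.

Convexity in $t$ and (4.1) give
$$2\psi_J(\tfrac12,\theta)\le\psi_J(1,\theta)\le2^{2H}\psi_J(\tfrac12,\theta).$$
So $J=0$ when $H<1/2$.

If $H\ge1/2$, then $\sigma^2$ is convex. Put $k(T)=K(1,T^H)$, so that $K(t,\lambda)=k(t\lambda^{1/H})$. By convexity in $t$, the ratio $\psi(1,T^H)/T$ increases to some $d\in(0,\infty]$. Inequality (5.1) gives
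$$\limsup_{T\to\infty}k(T)\le k(S)+e^{1-Sd}\qquad(S>0).$$
Letting $S\to\infty$ along a sequence that attains $\liminf k$ shows that $\kappa$ exists. If $d=\infty$, let $S\downarrow0$ instead to get $\kappa=1$. Now apply Theorem 1(ii) and (iii). □

COROLLARY. *Let $1<\alpha\le2$ and $1/\alpha<H<1$. Let $\xi$ be any separable, ID, $H$-self-similar SI process with $\xi(1)\sim S_\alpha(\sigma_0,-1,0)$. Put*
$$b=\frac{\alpha\sigma_0(\alpha-1)^{1/\alpha-1}}{|\cos(\pi\alpha/2)|^{1/\alpha}},\qquad\gamma=\frac{\alpha-1}{\alpha H},\qquad\ell=\frac1H\log\frac b\varepsilon,$$
$$q(\varepsilon)=\Big(\frac\varepsilon b\Big)^{1/H}\Big[\ell+\Big(\gamma-\frac12\Big)\log\ell-\frac12\log(2\pi\alpha)\Big]^{-\gamma},\qquad w(\varepsilon)=\frac{(\alpha-1)\varepsilon}{\alpha\ell}.$$
*Then the limit in* (1.1) *equals $\exp\{-e^{-x}\}$ for all $x\in\mathbb R$.*

PROOF. Here $\psi(1,\theta)=(\sigma_0\theta)^\alpha/|\cos(\pi\alpha/2)|$, so $\kappa=1$. Direct calculation gives
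$$\varepsilon=bq^HI^{1-1/\alpha},\qquad s^2=\alpha I,\qquad\lambda\varepsilon=\frac{\alpha I}{\alpha-1}.$$
Thus $I$ equals the square bracket in $q(\varepsilon)$. It follows that $p\sim e^{-I}/\sqrt{2\pi\alpha I}\sim q$ and $w\sim1/\lambda$. □

For LFSM this is Albin's Theorem 2. The corollary shows that his sampling rate depends only on $H$ and the law of $\xi(1)$. It applies equally to processes with no moving average representation, such as the local time fractional stable motions of Cohen and Samorodnitsky (2006), with $\alpha>1$ and noise totally skewed to the left.
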